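\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathfrak{C}}
\newcommand{\vc}{\operatorname{VC}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Npq}{N_{\operatorname{pq}}}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\fs}{\mathrel{{\downarrow}^{u}}}

\begin{document}

\title{A short proof of the definable $(p,q)$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

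\begin{abstract}
We give a short proof of Kaplan's definable $(p,q)$-theorem. It applies to any NIP formula, with no assumption on the theory.

The proof consists of a shattering argument, used twice, and a pigeonhole principle for heir sequences. It needs neither strict Morley sequences, nor the equality of forking and dividing, nor Matou\v{s}ek's $(p,q)$-theorem. With the last of these, it also yields the uniform version.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to derive the definable $(p,q)$-theorem of Kaplan \cite{Kap} from the first properties of NIP formulas and of coheirs.

The theorem is modelled on a combinatorial result, which we state first. The dual VC-dimension $\vc^*$ is defined in Section~\ref{sec:prelim}.

\begin{definition}
Let $1\leq q\leq p<\omega$. A family of sets has the \emph{$(p,q)$-property} if its members are nonempty and, among any $p$ distinct members, some $q$ share a point. A pair $(\phi(x,y),\psi(y))$ of formulas over a model $M$ has this property if the family $\set{\phi(M,c)}{c\in\psi(M)}$ does.
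\end{definition}

\begin{fact}[Matou\v{s}ek \cite{Mat}; for this form see {\cite[Remark 7]{CS}}]\label{fact:pq}
Given $1\leq q\leq p$, there is a number $\Npq(p,q)$ such that every finite family with the $(p,q)$-property and dual VC-dimension less than $q$ can be pierced by $\Npq(p,q)$ points: each member contains one of them.
\end{fact}

An infinite family of this kind therefore splits into finitely many consistent subfamilies. The definable version says that the pieces can be taken definable. Here and below, $T$ is an arbitrary complete theory with monster model $\U$.

\begin{theorem}\label{thm:pq}
Let $(\phi(x,y),\psi(y))$ be a pair of formulas over $M\vDash T$ with the $(p,q)$-property, where $\vc^*(\phi)<q\leq p$. Then $\psi$ is equivalent to a finite disjunction of formulas $\psi_i(y)$ over $M$ such that every set $\set{\phi(x,c)}{c\in\psi_i(M)}$ is consistent.
\end{theorem}

We obtain this as Corollary~\ref{cor:pq}, by compactness from the main theorem.

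\begin{theorem}\label{thm:main}
Let $\phi(x,y)$ be an NIP formula over $M\vDash T$, and let $b\in\U^y$. If $\phi(x,b)$ does not divide over $M$ (in particular, if it does not fork over $M$), then $\set{\phi(x,c)}{c\in\psi(\U)}$ is consistent for some $\psi(y)\in\tp(b/M)$.
\end{theorem}

For NIP $T$, these are Kaplan's theorems. Our proof, completed in Theorem~\ref{thm:main again}, keeps a plan due to Boxall and Kestner \cite{BK}. One finds an auxiliary formula $\theta(x,z)$, a single instance of which can imply many instances of $\phi$. One then pierces a definable family of instances of $\theta$ by finitely many points, and shows that one of these points works for $\phi$.

In earlier proofs, $\theta$ has to handle every finite set of realizations of $\tp(b/M)$, and this is arranged with a strict Morley sequence. We observe that it is enough to handle \emph{heir sequences}, and that for these no special coheir has to be constructed. A shattering argument gives finitely many candidates for $\theta$ (Lemma~\ref{lem:cells}), and a pigeonhole principle selects one (Lemma~\ref{lem:pigeon}). The same shattering argument, applied to $\theta$, gives the piercing points.

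Fact~\ref{fact:pq} is used only for the uniform version of Theorem~\ref{thm:pq}, in which the formulas $\psi_i$ are chosen, up to parameters, independently of the model. This version is Theorem~\ref{thm:uniform}.

\subsection*{History of the problem}
Chernikov and Simon \cite[Problem 29]{CS} asked whether Theorem~\ref{thm:main} holds in NIP theories. Simon \cite[Conjecture 2.15]{SimInv} conjectured it for NIP formulas. The main steps since then have been the following; see \cite{Kap} for further special cases.
\begin{itemize}
\item Simon \cite{SimDp,SimInv} treated NIP theories of small or medium directionality, and Simon and Starchenko \cite{SS} a class of dp-minimal theories.
\item Boxall and Kestner \cite{BK} treated distal theories.
\item Kaplan \cite{Kap} treated all NIP theories. He uses three results of Chernikov and Kaplan \cite{CK}: forking equals dividing over models, strictly invariant coheirs exist, and their Morley sequences witness dividing. He also uses the invariance of non-forking types, a compression lemma, the openness of non-dividing, and Fact~\ref{fact:pq}.
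\item A preprint of Boxall, Kestner and Rakotonarivo \cite{BKR} states Theorem~\ref{thm:main} for NIP formulas, together with a uniform version. They follow Kaplan's argument with a modified notion of strict Morley sequence, and also use Fact~\ref{fact:pq}. Their existence statement for the underlying coheirs fails in some theories with the independence property (Example~\ref{ex}). Nothing below depends on that paper.
\end{itemize}

Both of our lemmas have precursors. Lemma~\ref{lem:cells} is a variant of Simon's model-theoretic proof of a weak $(p,q)$-theorem \cite[Proposition 2.6 and Theorem 2.10]{SimInv}, and the formulas it produces have the same shape as Kaplan's $\theta$. Lemma~\ref{lem:pigeon} is a relative of the broom lemma \cite[Lemma 3.1]{CK}, and its proof was suggested by Adler's simplification \cite{Adl} of that lemma. We prove both in full.

\subsection*{Plan of the paper}
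Section~\ref{sec:prelim} fixes terminology, Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:pq}, and Section~\ref{sec:uniform} treats uniformity. Section~\ref{sec:final} shows that the pigeonhole principle does not extend to arbitrary tuples.

\section{Preliminaries}\label{sec:prelim}

We work over a small model $M\prec\U$. Tuples are finite, and a \emph{copy} of a tuple is a tuple with the same type over $M$. We write $\phi^1$ for $\phi$ and $\phi^0$ for $\neg\phi$.

\subsection{Dual VC-dimension and NIP}
The \emph{dual VC-dimension} of a family of subsets of a set is the supremum of those $n$ for which some $n$ members have all $2^n$ regions of their Venn diagram nonempty. For the family $\set{\phi(\U,c)}{c\in\U^y}$ it is denoted by $\vc^*(\phi)$. The formula $\phi(x,y)$ is \emph{NIP} if $\vc^*(\phi)$ is finite, and $T$ is NIP if every formula is.

Boolean combinations of NIP formulas are NIP \cite[Lemma 2.9]{Guide}. We need the following case.

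\begin{fact}\label{fact:bool}
If $\phi(x,y)$ is NIP and $\alpha(x)$ is any formula, then $\theta(x;z_0,\dots,z_{k-1}):=\alpha(x)\wedge\bigwedge_{i<k}\phi(x,z_i)$ is NIP.
\end{fact}

\subsection{Coheirs and heir sequences}
A \emph{coheir} is a complete type over $\U$ which is finitely satisfiable in $M$. Every set of formulas over $\U$ which is finitely satisfiable in $M$ extends to a coheir. A \emph{Morley sequence} of a coheir $w$ is a sequence $(b_i)_{i<\omega}$ with $b_i\vDash w|_{Mb_{<i}}$. Such a sequence is $M$-indiscernible.

Write $a\fs b$ if $\tp(a/Mb)$ is finitely satisfiable in $M$. This always holds when $a$ or $b$ is the empty tuple. We use three standard rules.
\begin{itemize}
\item \emph{Extension.} If $a\fs b$, then every tuple $c$ has a copy $c'$ with $a\fs bc'$.
\item \emph{Invariance.} If $a\fs bb'$ and $b\equiv_M b'$, then $ab\equiv_M ab'$.
\item \emph{Transitivity.} If $a\fs bc$ and $b\fs c$, then $ab\fs c$.
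\end{itemize}
For the first, realize over $Mbc$ a coheir extending $\tp(a/Mb)$, and move the realization to $a$ by an automorphism over $Mb$. The other two are immediate from the definition.

\begin{definition}
An \emph{heir sequence} in $r(y)\in S(M)$ is a finite sequence $\bar e=(e_i)_{i<n}$ of realizations of $r$ such that $e_{<i}\fs e_i$ for all $i<n$.
\end{definition}

No indiscernibility is required. A copy of an heir sequence is an heir sequence.

\begin{remark}\label{rem:heir}
Transitivity gives two ways of producing heir sequences.
\begin{enumerate}
\item Let $w_0,\dots,w_{n-1}$ be coheirs extending $r$, let $a$ be a tuple, and choose $e_i\vDash w_i|_{Mae_{>i}}$ for $i=n-1,\dots,0$. By induction on $i$ we have $e_{\leq i}\fs ae_{>i}$. So $\bar e$ is an heir sequence and $\bar e\fs a$. In particular, a finite initial segment of a Morley sequence, read backwards, is an heir sequence.
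\item Let $d$ be an heir sequence in $r$, and let $(d^j)_{j<n}$ be an heir sequence in $\tp(d/M)$. Then the concatenation $d^0\cdots d^{n-1}$ is an heir sequence in $r$. Indeed, $d^{<j}\fs d^j_{<i}d^j_i$ and $d^j_{<i}\fs d^j_i$ give $d^{<j}d^j_{<i}\fs d^j_i$.
\end{enumerate}
\end{remark}

\subsection{Dividing and the $(p,q)$-property}
Let $\phi(x,y)$ be over $M$. The formula $\phi(x,b)$ \emph{divides} over $M$ if $\set{\phi(x,b_i)}{i<\omega}$ is inconsistent for some $M$-indiscernible sequence of copies of $b$. It \emph{forks} if it implies a finite disjunction of formulas that divide. We will only test dividing along Morley sequences.

\begin{definition}
For $r(y)\in S(M)$, the pair $(\phi,r)$ is \emph{coheir consistent} if $\set{\phi(x,b_i)}{i<\omega}$ is consistent for every Morley sequence $(b_i)_{i<\omega}$ of every coheir extending $r$.
\end{definition}

Thus $(\phi,\tp(b/M))$ is coheir consistent whenever $\phi(x,b)$ does not divide over $M$.

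The next lemma is well known \cite[Lemmas 2.2 and 2.4]{SimInv}. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:nondiv}
If a pair $(\phi,\psi)$ over $M$ has the $(p,q)$-property and $\vc^*(\phi)<q$, then no $\phi(x,b)$ with $b\in\psi(\U)$ divides over $M$.
\end{lemma}

\begin{proof}
Otherwise there is an $M$-indiscernible sequence $(b_i)_{i\in\Q}$ in $\psi(\U)$ along which $\phi$ is inconsistent. The sets $\phi(\U,b_i)$ are all equal or pairwise distinct. The $(p,q)$-property passes from $M$ to $\U$, so in both cases some $q$ of them meet, say in $a$. Then $P=\set{i}{\U\vDash\phi(a,b_i)}$ has at least $q$ elements, and it is finite by indiscernibility and inconsistency. Take $q$ elements of $P$ and move any chosen ones slightly, off $P$. This shows that $a$ realizes each of the $2^q$ patterns on some increasing $q$-tuple from the sequence. By indiscernibility $\vc^*(\phi)\geq q$, a contradiction.
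\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Given $\phi(x,y)$ over $M$ and $r(y)\in S(M)$, a \emph{$(\phi,r)$-cell} is a consistent formula
\[
\alpha(x)\wedge\bigwedge_{i<k}\phi(x,d_i),
\]
where $\alpha$ is over $M$, $k\geq1$ and $(d_i)_{i<k}$ is an heir sequence in $r$. NIP enters through the first lemma.

\begin{lemma}\label{lem:cells}
Let $\phi$ be NIP and $(\phi,r)$ coheir consistent. Then there are $\psi\in r$ and finitely many $(\phi,r)$-cells such that, for each $c\in\psi(M)$, one of these cells implies $\phi(x,c)$.
\end{lemma}

\begin{proof}
If not, then the set
\[
r(y)\cup\set{\exists x\,(\gamma(x)\wedge\neg\phi(x,y))}{\gamma\text{ is a $(\phi,r)$-cell}}
\]
is finitely satisfiable in $M$. Extend it to a coheir $w$, let $(b_j)_{j<\omega}$ be a Morley sequence of $w$, and put $n=\vc^*(\phi)+1$. We choose $c_0,\dots,c_{n-1}\in M^y$ so that, for every $i\leq n$,
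\[
\bigwedge_{j<i}\phi(x,c_j)^{\sigma(j)}\wedge\bigwedge_{j\leq n-i}\phi(x,b_j)
\quad\text{is consistent for all }\sigma\in2^i. \tag{$*_i$}
\]
This suffices, since $(*_n)$ contradicts the choice of $n$.

Coheir consistency gives $(*_0)$. Assume $(*_i)$ with $i<n$, and for $\sigma\in2^i$ let $\gamma_\sigma$ be the displayed formula without its last conjunct $\phi(x,b_{n-i})$. Then $w$ contains
\[
\exists x\,(\gamma_\sigma(x)\wedge\phi(x,y)),
\]
because this formula is over $Mb_{<n-i}$ and holds of $b_{n-i}$. By Remark~\ref{rem:heir}(1), $\gamma_\sigma$ is a cell, so $w$ also contains
\[
\exists x\,(\gamma_\sigma(x)\wedge\neg\phi(x,y)).
\]
Let $c_i\in M^y$ satisfy these $2^{i+1}$ formulas of $w$. Then $(*_{i+1})$ holds.
\end{proof}

The second lemma does not involve NIP. We say that a set contains a sequence if it contains all of its entries.

\begin{lemma}\label{lem:pigeon}
Let $r(y)\in S(M)$ and $\psi\in r$. Suppose that $\psi(M)\subseteq\bigcup_{j<m}X_j$, where the sets $X_j\subseteq\U^y$ are definable with parameters from $\U$. Then there is $j<m$ such that $X_j$ contains a copy of every heir sequence in $r$.
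\end{lemma}

\begin{proof}
Write $X_j=\chi_j(d,\U)$ with $\chi_j(z,y)$ over $M$. For $J\subseteq m$, let
\[
\Sigma_J(z)=\tp(d/M)\cup\Big\{\bigvee_{j\in J}\chi_j(z,e)\ \Big|\ e\in r(\U)\Big\}.
\]
The set $\Sigma_m$ is consistent. Indeed, given a finite tuple $\bar f$ from $r(\U)$, take a copy $d'$ of $d$ with $\bar f\fs d'$. The formula $\psi(y)\wedge\bigwedge_{j<m}\neg\chi_j(d',y)$ has no solution in $M$, so no entry of $\bar f$ satisfies it. Hence $d'$ realizes the part of $\Sigma_m$ in which $e$ ranges over $\bar f$.

Let $J$ be minimal such that $\Sigma_J$ is consistent; clearly $J\neq\emptyset$. Fix $j\in J$ and a complete type $\pi\supseteq\Sigma_J$ over $\U$, and put
\[
G=\set{e\in r(\U)}{\chi_j(z,e)\in\pi}.
\]
The set $\Sigma_{J\setminus\{j\}}$ is inconsistent already when $e$ ranges over some finite tuple $\bar f$, and hence also when $e$ ranges over any copy of $\bar f$. If a copy had no entry in $G$, then $\pi$ would contain the corresponding inconsistent set. So \emph{every copy of $\bar f$ has an entry in $G$}.

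Now let $\bar e=(e_i)_{i<n}$ be an heir sequence in $r$. We move it into $G$ one entry at a time. Suppose that $G$ contains $e_{<i}$. By extension, there is a copy $\bar f'$ of $\bar f$ with $e_{<i}\fs e_i\bar f'$. Let $g\in G$ be an entry of $\bar f'$. By invariance, $e_{<i}e_i\equiv_M e_{<i}g$, so we may replace $\bar e$ by a copy beginning with $e_{<i}g$.

After $n$ steps, $\tp(d/M)\cup\set{\chi_j(z,e_i)}{i<n}$ is contained in $\pi$, and is therefore realized by some $d'$. An automorphism over $M$ sending $d'$ to $d$ sends $\bar e$ into $X_j$.
\end{proof}

Together, the two lemmas give a substitute for \cite[Proposition 4.1]{BK} and \cite[Proposition 3.2]{Kap}.

\begin{proposition}\label{prop:theta}
Let $\phi$ be NIP and $(\phi,r)$ coheir consistent. Then there are an NIP formula $\theta(x,z)$ over $M$ and a type $s(z)\in S(M)$ with the following properties.
\begin{enumerate}
\item For every heir sequence $(e_i)_{i<n}$ in $r$, there is $d'\vDash s$ such that $\theta(x,d')$ implies $\bigwedge_{i<n}\phi(x,e_i)$.
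\item The pair $(\theta,s)$ is coheir consistent.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\psi$ and cells $\gamma_0,\dots,\gamma_{m-1}$ from Lemma~\ref{lem:cells}. The definable sets $X_j=\set{c\in\U^y}{\gamma_j(x)\vdash\phi(x,c)}$ cover $\psi(M)$. Let $j$ be given by Lemma~\ref{lem:pigeon}, and write $\gamma_j=\theta(x,d)$, where
\[
\theta(x,z)=\alpha(x)\wedge\bigwedge_{i<k}\phi(x,z_i)
\]
and $d$ is an heir sequence in $r$. Put $s=\tp(d/M)$. By Fact~\ref{fact:bool}, $\theta$ is NIP.

(1) Some automorphism $\tau$ over $M$ sends the sequence into $X_j$. Take $d'=\tau^{-1}(d)$.

(2) Let $d^0,\dots,d^n$ begin a Morley sequence of a coheir extending $s$. By Remark~\ref{rem:heir}, the concatenation $d^n\cdots d^0$ is an heir sequence in $r$. Take $d'$ for this sequence as in (1). Since $\theta(x,d')$ also implies $\alpha(x)$, it implies $\bigwedge_{l\leq n}\theta(x,d^l)$. Finally, $\theta(x,d')$ is consistent, because $\theta(x,d)$ is.
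\end{proof}

Next comes the closing argument of \cite{BK}, arranged so that it needs only heir sequences.

\begin{proposition}\label{prop:point}
Let $\phi,r,\theta,s$ be as in Proposition~\ref{prop:theta}. Let $\zeta\in s$ and $a_0,\dots,a_{n-1}\in\U^x$ be such that $\bigvee_{i<n}\theta(a_i,d)$ holds for every $d\in\zeta(M)$. Then there are $i<n$ and $\psi\in r$ such that $\phi(a_i,c)$ holds for every $c\in\psi(M)$.
\end{proposition}

\begin{proof}
If not, each set $r(y)\cup\{\neg\phi(a_i,y)\}$ is finitely satisfiable in $M$, and so extends to a coheir $w_i$. Remark~\ref{rem:heir}(1) gives an heir sequence $\bar e$ in $r$ such that $\bar e\fs\bar a$ and $\neg\phi(a_i,e_i)$ holds for all $i<n$. By Proposition~\ref{prop:theta}(1), $\bar e$ satisfies
\[
\bigwedge_{i<n}\neg\phi(a_i,y_i)\ \wedge\ \exists z\,\Big(\zeta(z)\wedge\forall x\,\big(\theta(x,z)\to\bigwedge_{i<n}\phi(x,y_i)\big)\Big).
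\]
As $\bar e\fs\bar a$, so does some tuple $\bar c$ from $M$. The second conjunct is over $M$, so for $\bar c$ it has a witness $d\in\zeta(M)$. Choose $i$ such that $\theta(a_i,d)$ holds. Then $\phi(a_i,c_i)$ holds, contrary to the first conjunct.
\end{proof}

Since non-dividing implies coheir consistency, the next statement contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:main again}
Let $\phi(x,y)$ be an NIP formula over $M$ and let $r(y)\in S(M)$. If $(\phi,r)$ is coheir consistent, then $\set{\phi(x,c)}{c\in\psi(\U)}$ is consistent for some $\psi\in r$.
\end{theorem}

\begin{proof}
Take $\theta$ and $s$ from Proposition~\ref{prop:theta}. Lemma~\ref{lem:cells}, applied this time to $(\theta,s)$, gives $\zeta\in s$ and finitely many $(\theta,s)$-cells such that each $\theta(x,d)$ with $d\in\zeta(M)$ is implied by one of them. Pick a realization of each of these cells. These points satisfy the hypothesis of Proposition~\ref{prop:point}, so one of them realizes $\set{\phi(x,c)}{c\in\psi(M)}$ for some $\psi\in r$. Thus, for every $n$, the sentence
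\[
\forall y_0\dots y_{n-1}\,\Big(\bigwedge_{i<n}\psi(y_i)\to\exists x\bigwedge_{i<n}\phi(x,y_i)\Big)
\]
holds in $M$, and hence in $\U$.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:pq}]\label{cor:pq}
If a pair $(\phi,\psi)$ over $M$ has the $(p,q)$-property and $\vc^*(\phi)<q$, then $\psi$ is equivalent to a finite disjunction of formulas $\psi_i$ over $M$ with each $\set{\phi(x,c)}{c\in\psi_i(M)}$ consistent.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:nondiv}, Theorem~\ref{thm:main again} applies to every $r(y)\in S(M)$ containing $\psi$, and gives a formula $\psi_r\in r$. By compactness, $\psi$ is equivalent to the disjunction of finitely many of the formulas $\psi\wedge\psi_r$.
\end{proof}

\section{Uniformity}\label{sec:uniform}

The following is \cite[Theorem 4.1]{Kap} when $T$ is NIP; compare also \cite[Theorem 1.4]{BKR}. We adapt Kaplan's ultraproduct argument by applying it to pairs of models.

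\begin{theorem}\label{thm:uniform}
Fix parameter-free formulas $\phi'(x,y,v)$ and $\psi'(y,v)$, and integers $1\leq q\leq p$. Call $(M,c)$ \emph{admissible} if $M\vDash T$, $c\in M^v$, $\vc^*(\phi'(x,y,c))<q$, and $(\phi'(x,y,c),\psi'(y,c))$ has the $(p,q)$-property.

There are parameter-free formulas $\psi_0(y,u),\dots,\psi_{n-1}(y,u)$ such that, for every admissible $(M,c)$, one can find $d_0,\dots,d_{n-1}\in M^u$ with $\psi'(M,c)=\bigcup_{i<n}\psi_i(M,d_i)$ and with each set $\set{\phi'(x,b,c)}{b\in\psi_i(M,d_i)}$ consistent.
\end{theorem}

\begin{proof}
If $|\U^y|\leq1$, then $\psi'$ alone will do, so assume otherwise. Say that a finite set $\Delta$ of formulas \emph{suffices} for $(M,c)$ if some subset of $\Delta$ can serve as the list of the $\psi_i$ for this $(M,c)$. It is enough to find one $\Delta$ which suffices for all admissible pairs. Indeed, once we add to each formula a conjunct $y'=y''$ in new parameter variables, the unused formulas can be made to define the empty set.

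Suppose there is no such $\Delta$. For each $\Delta$, choose an admissible $(M_\Delta,c_\Delta)$ for which it does not suffice, and an $|M_\Delta|^+$-saturated $N_\Delta\succ M_\Delta$. Take an ultrafilter containing $\set{\Delta}{\delta\in\Delta}$ for every formula $\delta$. Let $(N,M,c)$ be the ultraproduct of the structures $(N_\Delta,M_\Delta,c_\Delta)$, with a predicate for the smaller model. Then $(M,c)$ is admissible, and we may assume that $M\prec N\prec\U$. Put $\phi=\phi'(x,y,c)$ and $\psi=\psi'(y,c)$.

Let $r(y)\in S(M)$ contain $\psi$. By Lemma~\ref{lem:nondiv}, Proposition~\ref{prop:theta} applies and gives $\theta$ and $s$. By Theorem~\ref{thm:main again} for $(\theta,s)$, there is $\zeta\in s$ such that $\set{\theta(x,d)}{d\in\zeta(M)}$ is consistent. Let $k=\vc^*(\theta)+1$. Choosing representatives of the parameters of $\theta$ and $\zeta$, we get formulas $\theta_\Delta$ and $\zeta_\Delta$ over $M_\Delta$. For almost all $\Delta$, the pair $(\theta_\Delta,\zeta_\Delta)$ has the $(k,k)$-property and $\vc^*(\theta_\Delta)<k$. For these $\Delta$, Fact~\ref{fact:pq} and saturation give $\Npq(k,k)$ points of $N_\Delta$ piercing $\set{\theta_\Delta(N_\Delta,d)}{d\in\zeta_\Delta(M_\Delta)}$. The resulting points of $N$ satisfy the hypothesis of Proposition~\ref{prop:point}. Hence there is $\psi_r\in r$, which we may take to imply $\psi$, such that $\set{\phi(x,b)}{b\in\psi_r(M)}$ is realized \emph{in $N$}.

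Finitely many of the $\psi_r$ cover $\psi$. Write them as $\delta_i(y,d_i)$, where the $\delta_i$ are parameter-free and, after renaming variables, distinct. Then the sets $\delta_i(M,d_i)$ have union $\psi(M)$, and each $\set{\phi(x,b)}{b\in\delta_i(M,d_i)}$ is realized in $N$. The existence of such $d_i$ in $M$ is a first-order property of $(N,M,c)$. By \L{}o\'s's theorem it holds in $(N_\Delta,M_\Delta,c_\Delta)$ for some $\Delta$ containing all the $\delta_i$. This $\Delta$ suffices for $(M_\Delta,c_\Delta)$, a contradiction.
\end{proof}

\section{Final remarks and a question}\label{sec:final}

\begin{remark}
The conclusion of Theorem~\ref{thm:main again} implies that $\phi(x,b)$ does not divide over $M$ for $b\vDash r$. So, in any theory, if an instance of an NIP formula divides over a model, then a Morley sequence of some coheir witnesses this.
\end{remark}

In Lemma~\ref{lem:pigeon}, heir sequences cannot be replaced by arbitrary tuples from $r(\U)$.

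\begin{example}\label{ex}
Let $T$ be the theory of the Fra\"iss\'e limit of all finite structures with one ternary relation $R$, and let $M\vDash T$. Take distinct $b,b'\notin M$ such that $R$ holds of no triple from $M\cup\{b,b'\}$ involving $b$ or $b'$. By quantifier elimination, $(b,b')$ and $(b',b)$ have the same type $r(u,v)$ over $M$. Fix a linear order $<$ on $M$, and take $d\in\U$ such that, for $m,m'\in M$, $R(m,m',d)$ holds exactly when $m<m'$. The sets $X_0$ and $X_1$ defined by
\[
R(u,v,d)\wedge\neg R(v,u,d)\qquad\text{and}\qquad R(v,u,d)\wedge\neg R(u,v,d)
\]
cover the solutions of $u\neq v$ in $M$. Neither contains a copy of $((b,b'),(b',b))$.

Every coheir $w$ extending $r$ concentrates on $X_0$ or on $X_1$, so this tuple has no copy whose two entries both realize $w|_{Md}$. Proposition 3.2 of \cite{BKR} (in the version of October 2026) asserts that, in any theory, some coheir extending $r$ admits such copies for all finite tuples of realizations of $r$. It therefore does not hold in that generality. For NIP theories it follows from \cite{CK}.
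\end{example}

\begin{question}
Can Theorem~\ref{thm:uniform} also be proved without Fact~\ref{fact:pq}?
\end{question}

\begin{thebibliography}{Sim15b}

\bibitem[Adl14]{Adl}
H.~Adler, \emph{Kim's lemma for NTP$_2$ theories: a simpler proof of a result by Chernikov and Kaplan}, Rend. Semin. Mat. Univ. Politec. Torino \textbf{72} (2014).

\bibitem[BK18]{BK}
G.~Boxall and C.~Kestner, \emph{The definable $(p,q)$-theorem for distal theories}, J. Symb. Log. \textbf{83} (2018), 123--127. arXiv:1602.01253.

\bibitem[BKR26]{BKR}
G.~J.~Boxall, C.~Kestner and T.~Rakotonarivo, \emph{Local definable $(p,q)$-theorem and a refinement}, preprint, October 2026. arXiv:2610.21738.

\bibitem[CK12]{CK}
A.~Chernikov and I.~Kaplan, \emph{Forking and dividing in NTP$_2$ theories}, J. Symb. Log. \textbf{77} (2012), 1--20.

\bibitem[CS15]{CS}
A.~Chernikov and P.~Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5217--5235.

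\bibitem[Kap24]{Kap}
I.~Kaplan, \emph{A definable $(p,q)$-theorem for NIP theories}, Adv. Math. \textbf{436} (2024). arXiv:2210.04551.

\bibitem[Mat04]{Mat}
J.~Matou\v{s}ek, \emph{Bounded VC-dimension implies a fractional Helly theorem}, Discrete Comput. Geom. \textbf{31} (2004), 251--255.

\bibitem[Sim14]{SimDp}
P.~Simon, \emph{Dp-minimality: invariant types and dp-rank}, J. Symb. Log. \textbf{79} (2014), 1025--1045.

\bibitem[Sim15a]{Guide}
P.~Simon, \emph{A Guide to NIP Theories}, Cambridge University Press, 2015.

\bibitem[Sim15b]{SimInv}
P.~Simon, \emph{Invariant types in NIP theories}, J. Math. Log. \textbf{15} (2015), 1550006. arXiv:1401.6715.

\bibitem[SS14]{SS}
P.~Simon and S.~Starchenko, \emph{On forking and definability of types in some dp-minimal theories}, J. Symb. Log. \textbf{79} (2014), 1020--1024.

\end{thebibliography}

\end{document}
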